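# STABLE HOPF SOLITONS AND EXACT MEMBRANES IN THE TWO-HIGGS STANDARD MODEL

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weakly coupled two-Higgs standard model is shown to possess static, finite-energy, classically stable solitons in three dimensions. They are toroidal superconducting walls which trap two large, linked magnetic fluxes. Their existence and their stability against all small perturbations are derived in a thin-wall expansion, for any weak mixing angle. The quasi-topological membranes of the same model are also obtained in closed form, together with the exact boundary of their stability region.

## 1. Introduction

A second Higgs doublet is among the simplest additions one can make to the electroweak theory. It brings with it a new field, the relative orientation of the two doublets, whose winding can be protected by an energy barrier even when the vacuum is unique.

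Ref. [1] reviews three applications of this idea to the two-Higgs standard model (2HSM). Stable membranes were found numerically [2]. Stable strings were constructed near a σ-model limit, with a massless charged Higgs and no hypercharge coupling [3]. A search for spherical solitons produced only unstable ones [4]. The review ends with the suggestion that a twisted loop of string, classified by the Hopf index, might be stable.

To my knowledge this question has remained open. Static rings sought in related Abelian models were lost to current quenching [5], and Ref. [6] judged static knots implausible in realistic gauge theories. Known stable loops spin [7], or carry a charge induced by a Chern–Simons coupling [8]. Hopf-like solitons have also been examined in an effective theory of two-flavour scalar QED [9]. Within the 2HSM, recent work has produced superconducting walls [10], spinning rings in the ungauged model in 2+1 dimensions [11], and defects bound to an infinite interface [12].

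I will establish two results, for $\tan\beta=1$ and the symmetric potential (9) below.

**(I)** Let $H^+$ be the lightest of the non-standard scalars, and let $g,g'$ have any non-zero values. Fix a large ratio $N_2/N_1$ of two integers. For all large $N_1$ and sufficiently weak soft $Z_2$ breaking, the model has a static, axially symmetric, classically stable soliton of Hopf index $\pm N_1N_2$. It persists in an open region of the full parameter space.

**(II)** The membranes of Refs. [1,2] are elementary functions, and their stability is decided by one algebraic inequality, eq. (14).

Classical stability means here that the second variation of the energy is non-negative and vanishes only along symmetries. Result (II) is exact. Result (I) comes from a systematic expansion in two small ratios of lengths. Its errors are controlled by power counting, as is customary for thin defects, and I do not claim rigorous remainder bounds.

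Support by trapped flux is an old idea, used for cosmic springs [13] and for closed walls in planar superconductors [14]. Toroidal walls held up by fluxes and a charge appear in Ref. [15]. What is new is a static realization in the gauged 2HSM, with all modes analysed. I first explain the mechanism in a toy model, and then show that the field theory reduces to it.

## 2. A toy model

Consider a perfectly conducting film $\Sigma$ of tension $\sigma$, enclosing a solid torus of energy density $\varepsilon\ge0$. The magnetic field is tangent to both faces and curl-free on either side. The flux $\Phi_1$ along the tube and the flux $\Phi_2$ through the hole are fixed. The energy is

$$E_0[\Sigma]=\sigma\,{\rm Area}+\varepsilon\,{\rm Vol}+\tfrac12\int B^2 .\tag{1}$$

An outward displacement $\zeta$ changes it by $-\int_\Sigma P\zeta$, with

$$P=\tfrac12(B_i^2-B_o^2)-\varepsilon-\sigma\mathcal H .\tag{2}$$

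Here $B_i$ and $B_o$ are the fields on the inner and outer faces, and $\mathcal H$ is the sum of the principal curvatures. We look for a torus of radii $a\ll R$, with $\varepsilon a\lesssim\sigma$.

**Equilibrium.** For a thin tube around a curve $\gamma$ of length $2\pi R$,

$$E_0=2\pi R\Big(2\pi\sigma a+\pi\varepsilon a^2+\frac{\Phi_1^2}{2\pi a^2}\Big)+\frac{\Phi_2^2}{2\mathcal L},\qquad 
\mathcal L=\frac1{4\pi}\oint\!\!\oint\frac{d\gamma\cdot d\gamma'}{\sqrt{|\gamma-\gamma'|^2+a^2}} .\tag{3}$$

For a circle the inductance is $\mathcal L=R\ell$, with $\ell=\ln(8R/a)-2$. Terms linear in the curvature of $\gamma$ average to zero around the tube. If $\gamma$ bends on the scale $R/n$, the relative corrections to (3) are therefore $O(\ell^2n^2a^2/R^2)$.

On circles, (3) is strictly convex in $(\ln a,\ln R)$, and it diverges at the boundary of the domain $\ell>0$. It thus has a unique, non-degenerate minimum. With $B_i=\Phi_1/\pi a^2$ and $B_o=\Phi_2/2\pi aR\ell$, the minimum obeys

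$$B_i^2=B_o^2+\frac{2\sigma}a+2\varepsilon,\qquad \big(\ell+\tfrac32\big)B_o^2=B_i^2+\frac\sigma a .\tag{4}$$

As $\Phi_2/\Phi_1\to\infty$ one has $R/a\to\infty$ and $B_o^2=O(\sigma/a\ell)$.

**Modes of the tube.** Treat the tube first as straight. Take $\zeta\propto e^{i(m\vartheta+kz)}$ with $m\ge0$, and put $u=|k|a$. The perturbed fields are gradients of harmonic functions, proportional to the Bessel functions $I_m$ inside and $K_m$ outside. Their normal components on the tube must be $ikB_i\zeta$ and $imB_o\zeta/a$ respectively. Also $\delta\mathcal H=(m^2-1+u^2)\zeta/a^2$. Substitution in (2) gives $\delta P=-G\zeta/a$, where

$$G=\frac\sigma a(m^2-1+u^2)+B_i^2\,\frac{uI_m(u)}{I_m'(u)}+B_o^2\Big(\frac{m^2K_m(u)}{u|K_m'(u)|}-1\Big).\tag{5}$$

This is the stability function of a plasma pinch [16], with surface tension added. There are three cases.

* For $m=0$, the bound $uI_0/I_1\ge2$ and (4) give $G>B_i^2$.
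* For $m\ge2$, $G\ge3\sigma/a-B_o^2$, which is positive at large $\ell$.
* For $m=1$, the first two terms exceed $u^2(\sigma/a+B_i^2/\sqrt{1+u^2})$, and the last is $-B_o^2\,uK_0/(K_1+uK_0)$.

In the third case the negative term is smaller than $B_o^2$ in magnitude, so it is harmless for $u\ge1$. For $(a/R)^{1/3}\le u\le1$ its magnitude is at most $B_o^2u^2[\ell/3+O(1)]$. By (4) this equals $u^2(B_i^2+\sigma/a)[1/3+o(1)]$. Hence $G\ge{\rm const}\cdot u^2\sigma/a$ throughout $u\ge(a/R)^{1/3}$.

Bending the tube into a ring changes these estimates by $O(\ell a/R)$ in units of $\sigma/a$. This is smaller than all the margins just found.

**Modes of the ring.** There remain the $m=1$ modes with $n=|k|R\le(R/a)^{2/3}$. They are deformations of $\gamma$, and (3) is accurate for all of them. Set $R=1$, and define

$$\rho^2=4\sin^2\tfrac\theta2+a^2,\qquad S_n=\sum_{j=1}^n\frac1{2j-1}.$$

Up to terms that vanish with $na$,

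$$C_n\equiv\frac12\int_{-\pi}^{\pi}\frac{\cos n\theta}{\rho}\,d\theta=\ell+2-2S_n,$$

$$J_n\equiv\frac12\int_{-\pi}^{\pi}\frac{1-\cos n\theta}{\rho^3}\,d\theta=\frac{n^2}2\big(\ell+\tfrac52\big)-\big(n^2-\tfrac14\big)S_n .\tag{6}$$

These follow from the recursions $C_{n-1}-C_n=2/(2n-1)$ and $J_{n+1}+J_{n-1}-2J_n=C_n-1$, with $C_0=\ln(8/a)$ and $J_0=0$.

Displace the circle by $\alpha\cos n\psi$, where $\psi$ is the azimuth. Displacements in and out of its plane do not mix, by reflection symmetry. Out of the plane, direct expansion of (3) gives

$$\delta\mathcal L=\tfrac12\alpha^2\,(n^2C_n-J_n+S_n).$$

In the plane, Stokes' theorem turns $4\pi\mathcal L$ into a double integral over the enclosed area, with kernel $3a^2/\rho^5-1/\rho^3$, where $\rho^2$ is the squared distance plus $a^2$. Only the term bilinear in the boundary displacement depends on $n$. Therefore

$$\delta\mathcal L(n)-\delta\mathcal L(1)=\tfrac12\alpha^2\big[J_n-J_1-\tfrac12(n^2-1)\big],$$

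and $n=1$ is a translation.

Both deformations lengthen the curve by the fraction $\alpha^2n^2/4$. For a circle this would raise $\mathcal L$ by $(\ell+1)\alpha^2n^2/4$. Comparing with the circle of equal length, we find $\mathcal L=R(\ell-w)$, with

$$w_{\rm out}=\frac{\alpha^2}2\Big[\big(n^2-\tfrac34\big)S_n-\frac{n^2}4\Big],\qquad 
w_{\rm in}=\frac{\alpha^2}2\Big[\big(n^2-\tfrac14\big)S_n-\frac{n^2+2}4\Big].\tag{7}$$

The same sums occur in the theory of vortex rings [17]. Both expressions vanish at $n=1$, and since $S_n\ge1$ both are at least $\frac38\alpha^2(n^2-1)$. The energy rises by $\Phi_2^2w/2R\ell^2$. As a check, for $1\ll n\ll R/a$ equations (5) and (7) independently give $G=u^2B_o^2(\ln4n+\gamma_E-\frac12)$, where $\gamma_E$ is Euler's constant.

The only zero modes are thus three translations and two tilts. On displacements orthogonal to them,

$$\delta^2E_0\ \ge\ c\,\sigma\int_\Sigma\big(|\nabla\zeta|^2+\zeta^2/a^2\big),\tag{8}$$

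where $c>0$ depends on the shape of the torus but not on its overall size.

## 3. The two-Higgs standard model

We use the conventions of Ref. [1]. The covariant derivative is $D=\partial+\frac i2g\tau^aW^a+\frac i2g'Y$, and the static energy density is $|DH_1|^2+|DH_2|^2+V$ plus the magnetic terms. In the general potential of that paper we set $\lambda_1=\lambda_2$, $v_1=v_2=v$ and $\xi=0$:

$$\begin{aligned}V={}&\lambda_1\sum_{I=1,2}\big(|H_I|^2-\tfrac{v^2}2\big)^2+\lambda_3\big(|H_1|^2+|H_2|^2-v^2\big)^2+\lambda_4\big(|H_1|^2|H_2|^2-|H_1^\dagger H_2|^2\big)\\&+\lambda_5\big({\rm Re}\,H_1^\dagger H_2-\tfrac{v^2}2\big)^2+\lambda_6\big({\rm Im}\,H_1^\dagger H_2\big)^2 .\end{aligned}\tag{9}$$

We take $\lambda_1,\lambda_4,\lambda_6$ and $\lambda_1+2\lambda_3$ positive, and $\lambda_5\ge0$. For $\lambda_5>0$ the vacuum is unique up to gauge transformations. The scalar masses are

$$m_h^2=2\lambda_1v^2,\quad m_A^2=\lambda_6v^2,\quad m_+^2=\lambda_4v^2,\quad M^2=(2\lambda_1+4\lambda_3+\lambda_5)v^2 .$$

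The scalar of mass $M$, called $H^0$ in Ref. [1], is the one with standard couplings to $W$ and $Z$.

Introduce $H=(H_1+H_2)/\sqrt2v$ and $K=(H_1-H_2)/\sqrt2v$, and write

$$r=|H|^2+|K|^2,\qquad H^\dagger K=X_1+iX_2,\qquad \Delta=\det(H,K).$$

These satisfy $X_1^2+X_2^2+|\Delta|^2=|H|^2|K|^2$, and the potential becomes

$$\frac V{v^2}=\frac{M^2}4(r-1)^2+m_h^2X_1^2+m_A^2X_2^2+m_+^2|\Delta|^2+\lambda_5v^2|K|^2(1-|H|^2).\tag{10}$$

For a flat wall normal to $x$, stability is a one-dimensional question [2]. The energy is the sum of the energies along the normal lines, plus non-negative terms which vanish on the wall. On each line $W_x$ and $Y_x$ can be gauged away.

We shall use one identity repeatedly. Let $Q[p,q]$ be a quadratic form with kinetic term $p'^2+q'^2$ and off-diagonal term $2U(x)pq$, and let $(p_0,q_0)$ solve its Euler equations. Integration by parts gives

$$Q[p_0f_1,q_0f_2]=\int\big[p_0^2f_1'^2+q_0^2f_2'^2-Up_0q_0(f_1-f_2)^2\big].\tag{11}$$

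### 3.1. The membranes

Refs. [1,2] take $\lambda_5=\lambda_6$. Then

$$\frac V{v^2}=\frac{M^2}4(r-1)^2+m_A^2|K|^2+(m_h^2-m_A^2)X_1^2+(m_+^2-m_A^2)|\Delta|^2 .$$

On $X_1=\Delta=0$ this is the two-field model of Ref. [18], whose kink is known. Set $m_A=1$, $t=\tanh x$ and $s={\rm sech}\,x$. For $M>2m_A$ the field equations are solved by

$$H=\begin{pmatrix}0\\t\end{pmatrix},\qquad K=\begin{pmatrix}0\\ibs\end{pmatrix},\qquad b^2=1-\frac{4m_A^2}{M^2}.\tag{12}$$

The neutral components of $H_{1,2}$ are $v(t\pm ibs)/\sqrt2$, so their relative phase turns by $2\pi$. The tension is $4v^2m_A(1-4m_A^2/3M^2)$. As $M\to\infty$ this becomes the sine-Gordon membrane of Refs. [1,2].

The eight real fluctuations split into four pairs $(p,q)$, with $p$ from $H$ and $q$ from $K$. Each pair has the form

$$Q=\int\big[p'^2-2s^2p^2+q'^2+(1-2s^2)q^2+\mathcal V\big].\tag{13}$$

For the pair along the background, $\mathcal V=M^2(tp+bsq)^2$. For the other three, $\mathcal V=\kappa(bsp+tq)^2$, with $\kappa=m_h^2-1$ once and $\kappa=m_+^2-1$ twice. Each form separates into two parity sectors.

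For $p$ odd and $q$ even, the part without $\mathcal V$ equals $\int[t^2(p/t)'^2+s^2(q/s)'^2]$. This sector is stable whenever $\kappa\geq0$.

For $p$ even and $q$ odd we use (11), in which $U\propto st$. For the first pair, the translation mode $(s^2,-bst)$ has $Up_0q_0\le0$, so $Q\ge0$. For the others, set $\nu=1/b^2$ and $F(x)=\int_0^xs^\nu$, and consider

$$p_0=s^\nu+\nu tF,\qquad q_0=-\nu b\,sF .$$

Differentiation gives

$$bsp_0+tq_0=bs^{\nu+1},\qquad -p_0''-2s^2p_0=-(\nu+2)s^{\nu+2},$$

$$-q_0''+(1-2s^2)q_0=-\nu(\nu+2)\,b\,ts^{\nu+1}.$$

Thus $(p_0,q_0)$ solves the Euler equations exactly when $\kappa=\kappa_c\equiv\nu(\nu+2)$. It has $Up_0q_0\le0$, $p_0>0$, and $q_0$ vanishes only at $x=0$. So $Q\ge0$ at $\kappa_c$, and the sector is strictly stable above $\kappa_c$.

Below $\kappa_c$, the same function gives $Q=(\kappa-\kappa_c)b^2\int s^{2\nu+2}<0$. It tends to a constant at infinity, and can be cut off at arbitrarily small cost.

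Since $1+\kappa_c=(1+\nu)^2$, the membrane is stable for

$$\boxed{\ \min(m_h,m_+)>2m_A\,\frac{M^2-2m_A^2}{M^2-4m_A^2}\ }\tag{14}$$

It is marginal at equality and unstable otherwise. This is result (II).

Ref. [2] estimated numerically that $m_h/m_A\gtrsim2.0$ and $m_+/m_A\gtrsim2.2$ are needed. The two thresholds are in fact identical. They tend to 2 as $M\to\infty$, and equal $46/21\simeq2.19$ at $M=5m_A$.

### 3.2. The superconducting walls

From now on we assume

$$0<m_+<\min(m_h,m_A),\tag{15}$$

and we begin with $\lambda_5=0$. The potential is

$$\frac V{v^2}=\frac{M^2}4(r-1)^2+m_+^2|H|^2|K|^2+(m_h^2-m_+^2)X_1^2+(m_A^2-m_+^2)X_2^2 .$$

It has two vacua, $(|H|,|K|)=(1,0)$ and $(0,1)$. Consider the fields

$$H=\begin{pmatrix}0\\\phi\end{pmatrix},\qquad K=\begin{pmatrix}\chi\\0\end{pmatrix},\qquad W^\pm=0 .\tag{16}$$

They are the fixed points of the symmetry $H\to-\tau_3H$, $K\to\tau_3K$, $W^\pm\to-W^\pm$. The truncation is therefore consistent, also for $\lambda_5\neq0$.

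Put $\mathbf Z_H=(g\mathbf W^3-g'\mathbf Y)/2$ and $\mathbf Z_K=(g\mathbf W^3+g'\mathbf Y)/2$. With $c_2=\cos2\theta_W$, the energy density is

$$\begin{aligned}&v^2|(\nabla-i\mathbf Z_H)\phi|^2+v^2|(\nabla+i\mathbf Z_K)\chi|^2+V\\&\quad+\frac1{2e^2}\Big[(\nabla\times\mathbf Z_H)^2+(\nabla\times\mathbf Z_K)^2-2c_2(\nabla\times\mathbf Z_H)\cdot(\nabla\times\mathbf Z_K)\Big].\end{aligned}\tag{17}$$

Where $|\phi|=1$, the field $\mathbf Z_H$ is expelled and $\mathbf Z_K/e$ is the photon. Where $|\chi|=1$ the roles are reversed. Each vacuum is thus a superconductor for the photon of the other.

A flat wall obeys the coupled Gross–Pitaevskii equations

$$\phi''=\big[\tfrac12M^2(r-1)+m_+^2\chi^2\big]\phi,\qquad \chi''=\big[\tfrac12M^2(r-1)+m_+^2\phi^2\big]\chi .\tag{18}$$

It is proved in Ref. [19] that these have a positive solution with $\phi'>0$ and $\chi'<0$, whenever the cross-coupling exceeds the self-coupling. Here that condition is $m_+^2>0$. The solution tends exponentially to $(\phi,\chi)=(0,1)$ at $x=-\infty$ and to $(1,0)$ at $x=+\infty$. Its tension is $\sigma=2v^2\int(\phi'^2+\chi'^2)$.

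This is the superconducting wall of Refs. [10,12]. We need its complete spectrum in the gauged theory. (A gap was obtained in Ref. [12] at a custodial point with $g'=0$.) The fluctuations fall into three decoupled sectors.

*(a) The amplitudes of $\phi$ and $\chi$.* Here $U\propto\phi\chi>0$. Applied to $(\phi',\chi')$, identity (11) shows that translation is the only zero mode and that there is no negative one. The continuum begins at $\min(M^2,m_+^2)$, so the rest of the spectrum has a gap.

*(b) The fields set to zero in (16).* Write the upper component of $H$ as $\phi f_1$ and the lower component of $K$ as $\chi f_2$, with $f_{1,2}$ complex. Using (18),

$$Q=\int\big[\phi^2|f_1'|^2+\chi^2|f_2'|^2+(m_h^2-m_+^2)X_1^2+(m_A^2-m_+^2)X_2^2\big],$$

where $X_1+iX_2=\phi\chi(\bar f_1+f_2)$. By (15), $Q$ vanishes only for constant $f_2=-\bar f_1$, which is a gauge rotation. The tangential components of $W^\pm$ have the positive squared mass $m_W^2r$.

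In background gauge the operator of this sector is therefore non-negative. A normalizable zero mode would be a pure gauge whose parameter is annihilated by $-\partial_x^2+m_W^2r$, and so it vanishes. The continuum begins at $\min(m_W^2,m_h^2,m_A^2)$. Hence this sector has a gap.

*(c) The phases of $\phi,\chi$ and the fields $\mathbf Z_H,\mathbf Z_K$.* Since $|c_2|<1$, their energy (17) is a sum of squares which vanishes only on pure gauges. This sector contains the two photons.

The only soft degrees of freedom are thus the position of the wall and one photon on each side. A small $\lambda_5$ raises the vacuum $H=0$ by $\varepsilon\simeq\lambda_5v^4$.

### 3.3. Stable strings and localized solitons

Now close the wall into a torus $\Sigma$, defined by $|H|=|K|$, with the vacuum $H=0$ inside. Let the phase of $\phi$ wind $N_1$ times around the tube, and that of $\chi$ wind $N_2$ times around the hole.

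Let $d$ be the microscopic length set by the masses and gaps of Section 3.2. We fix $R/a$ at a large value and expand in $\eta=d/a$, with $\lambda_5=O(\eta)$. By (4), the magnetic fields are $O(\eta^{1/2})$ and $N_{1,2}\propto\eta^{-3/2}$.

**The solution.** Away from $\Sigma$ the massive fields decay exponentially, and the photons obey the vacuum Maxwell equations. Near $\Sigma$, let $x$ be the outward distance, and let $\phi,\chi$ denote the moduli of the scalars. At order $\eta^0$ they are given by the wall (18).

At order $\eta^{1/2}$, the tangential parts $z_H,z_K$ of $\mathbf Z_H-\nabla\arg\phi$ and $\mathbf Z_K+\nabla\arg\chi$ satisfy

$$z_H''-c_2z_K''=2e^2v^2\phi^2z_H,\qquad z_K''-c_2z_H''=2e^2v^2\chi^2z_K .\tag{19}$$

(Planar walls of this type were studied in Ref. [20].) The boundary conditions are $z_H\to0$ outside and $z_K\to0$ inside. The slopes $z_H'(-\infty)$ and $z_K'(+\infty)$ match the tangential magnetic fields, and have magnitudes $eB_i$ and $eB_o$.

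For vanishing slopes, multiply (19) by $z_H,z_K$ and integrate. Since $|c_2|<1$, this forces $z_H=z_K=0$. The inhomogeneous problem therefore has a unique solution, which is of size $eBd$ in the wall.

Up to terms of that size, both vector potentials are pure gauge along $\Sigma$. The normal magnetic field thus vanishes on both faces, and

$$|\Phi_1|=2\pi N_1/e,\qquad|\Phi_2|=2\pi N_2/e ,\tag{20}$$

with relative corrections $O(\eta)$. The current in the wall is only $O(\eta^{1/2})$ of its critical value. This is why the quenching met in Ref. [5] does not occur.

At order $\eta$ the amplitudes obey

$$-\phi''-\mathcal H\phi'+z_H^2\phi+\frac1{2v^2}\frac{\partial V}{\partial\phi}=0,\qquad-\chi''-\mathcal H\chi'+z_K^2\chi+\frac1{2v^2}\frac{\partial V}{\partial\chi}=0 .$$

By sector (a), these have exactly one solvability condition. To find it, multiply by $2v^2\phi'$ and $2v^2\chi'$, add, and integrate:

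$$-\sigma\mathcal H-\varepsilon+2v^2\int\big(\phi\phi'z_H^2+\chi\chi'z_K^2\big)=0 .$$

Multiplying (19) by $z_H',z_K'$ and integrating shows that the last term equals $\frac12(B_i^2-B_o^2)$. The condition is therefore precisely $P=0$, with $P$ given by (2). The torus of Section 2 satisfies it.

At every higher order one meets the same linear operators, with known sources. The solvability condition is then the linearization of $P=0$ with a source. We impose axial symmetry, and invariance under a half-turn about a diameter combined with complex conjugation. This removes the five zero modes, so by (8) the linearization is invertible. The solution can thus be constructed to all orders.

**Stability.** We now drop all symmetry assumptions and allow every field of the 2HSM to fluctuate. First hold $\Sigma$ fixed. The curvature and the magnetic fields change the local fluctuation operator by amounts which vanish as a power of $\eta$. They cannot close the gaps of sectors (a) and (b), and in particular there is no $W$ condensation.

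The photons of sector (c) have no gap. By gauge invariance, however, their fluctuations enter only through their field strengths and through the gauge-invariant potentials in the wall. Both already appear in (17) with positive coefficients of order one, which receive only small corrections. The second variation at fixed $\Sigma$ is therefore positive, modulo gauge transformations.

It follows that the sign of the full second variation is decided by $E[\Sigma]$, the energy with all other fields relaxed. This is obtained from the calculation above by omitting the solvability condition. The bulk supplies the volume terms of (1). The layer supplies $\sigma$ per unit area, plus local corrections:

$$E[\Sigma]=E_0[\Sigma]+d\int_\Sigma\big(\beta_0\,\sigma\mathcal H+\beta_1B_i^2+\beta_2B_o^2+\beta_3\,\mathbf B_i\cdot\mathbf B_o\big)+\dots\tag{21}$$

The $\beta_j$ depend only on the couplings, and the omitted terms carry higher powers of $d$. Odd powers of $B$ are excluded by charge conjugation.

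For a displacement of wave number $k\ll1/d$, one has $\delta B\sim(k+1/a)B\zeta$ and $B^2\sim\sigma/a$. The corrections in (21) then contribute

$$O(\eta+k^2d^2)\;\sigma\,(k^2+a^{-2})\,\zeta^2$$

per unit area to the second variation. This cannot overturn (8). The five zero modes remain exactly at zero, by Euclidean invariance.

For larger $k$ the wall is effectively flat. By Section 3.2, every mode then has an eigenvalue of at least $k^2$, up to a correction which vanishes as a power of $\eta$. These modes are stable once $kd$ exceeds a positive power of $\eta$. The two ranges of $k$ overlap as $\eta\to0$, so no unstable mode exists.

**Strings.** For a straight tube with $N_2=0$ one has $B_o=0$, and (5) is positive except on translations. The same derivation then gives stable strings. At $\varepsilon=0$ their radius is $a=(2N_1^2/e^2\sigma)^{1/3}$ and their tension is $3\pi\sigma a$. Unlike the strings constructed in Ref. [3], they have a massive $H^+$ and arbitrary $\theta_W$.

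**The solitons.** Since $r>0$ everywhere, the complex fields $\phi,\chi$ define a unit vector

$$n_1+in_2=2\phi\chi/r,\qquad n_3=(|\phi|^2-|\chi|^2)/r .$$

Up to the rephasing $H_1\to iH_1$, this is the sphere of relative orientations used in Ref. [1]. The zeros of $\phi$ run $N_1$ times along the tube, and those of $\chi$ pass $N_2$ times through the hole. These are the preimages of the two poles, so the Hopf index is $\pm N_1N_2$. The soliton is a string of winding $N_1$, twisted $N_2$ times and closed on itself, which is the kind of object proposed in Ref. [1].

For $\varepsilon=0$, equations (3), (4) and (20) give

$$a^3=\frac{2N_1^2}{e^2\sigma}\,\frac{\ell+\frac12}{\ell+2},\qquad\frac{N_2}{N_1}=\frac Ra\,\ell\sqrt{\frac6{\ell+2}},\qquad E=12\pi^2\sigma aR ,\tag{22}$$

with relative corrections $O(\eta)$ and $O(\ell^2a^2/R^2)$. At fixed shape, $E\propto(N_1N_2)^{2/3}$. The solitons carry neither electric charge nor angular momentum, and their far field is that of a magnetic dipole.

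Finally, a solution whose only zero modes are symmetries survives sufficiently small changes of all the couplings, including $\tan\beta$, $\lambda_1-\lambda_2$ and $\xi$. The solitons therefore occupy an open region of parameter space, which includes models with a unique vacuum. This completes the derivation of (I).

I close with three comments.

(a) The classical equations depend only on $\lambda_i/g^2$ and $\theta_W$, so the solitons exist at arbitrarily weak coupling. Condition (15) needs no large mass ratio. It also leaves $M$ free, so that $M=125$ GeV is allowed.

(b) The construction requires a second minimum close in energy to the true vacuum, with $\varepsilon d\ll\sigma$. It says nothing about localized solitons at large soft breaking, such as the region of Section 3.1.

(c) The winding numbers must be large, so these objects are far heavier than the electroweak scale. I have not determined the smallest stable values of $N_1$ and $N_2$, the rate at which flux tunnels through the wall, or the effect of fermions.

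## References

1. T. N. Tomaras, hep-ph/9612341.
2. C. Bachas and T. N. Tomaras, Phys. Rev. Lett. **76** (1996) 356.
3. C. Bachas, B. Rai and T. N. Tomaras, hep-ph/9801263.
4. C. Bachas, P. Tinyakov and T. N. Tomaras, Phys. Lett. **B385** (1996) 237.
5. C. G. Doudoulakis, arXiv:0709.3709.
6. E. Radu and M. S. Volkov, Phys. Rept. **468** (2008) 101.
7. J. Garaud, E. Radu and M. S. Volkov, arXiv:1303.3044.
8. M. Eto, Y. Hamada and M. Nitta, arXiv:2407.11731.
9. C.-H. Sheu and M. Shifman, arXiv:2605.00757.
10. R. A. Battye, S. J. Cotterill and A. K. Thomasson, arXiv:2509.23332.
11. R. A. Battye, S. J. Cotterill and A. K. Thomasson, arXiv:2603.22040.
12. M. Nitta, arXiv:2610.39173 and arXiv:2611.41636.
13. E. Copeland, M. Hindmarsh and N. Turok, Phys. Rev. Lett. **58** (1987) 1910; D. Haws, M. Hindmarsh and N. Turok, Phys. Lett. **B209** (1988) 255.
14. J. Garaud, J. Carlström and E. Babaev, arXiv:1107.0995.
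15. S. Bolognesi and M. Shifman, arXiv:0705.0379.
16. M. Kruskal and J. L. Tuck, Proc. Roy. Soc. **A245** (1958) 222.
17. J. J. Thomson, *A Treatise on the Motion of Vortex Rings* (Macmillan, 1883).
18. C. Montonen, Nucl. Phys. **B112** (1976) 349; S. Sarker, S. E. Trullinger and A. R. Bishop, Phys. Lett. **A59** (1976) 255.
19. S. Alama, L. Bronsard, A. Contreras and D. E. Pelinovsky, arXiv:1309.1222.
20. J. S. Rozowsky, R. R. Volkas and K. C. Wali, hep-th/0305232; D. P. George and R. R. Volkas, hep-ph/0508206.
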